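\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\parskip \smallskipamount

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\g}{\mathrm{g}}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[]{Geodesics meet interfaces finitely often in the directed landscape}
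\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the directed landscape, the tree of semi-infinite geodesics in a given direction is interlaced with a dual tree of interfaces. Bhatia proved that an interface is metrically removable, meaning that the landscape is recovered by gluing together the geometries on its two sides. That proof combines a dimension estimate with a surgery on geodesics. We give a short proof which needs neither. We show that a geodesic between fixed points a.s.\ meets any interface started before it only finitely many times, so that the geodesic itself realises the glued distance. The reason is that the difference profile which vanishes on the interface has bounded variation along the geodesic. As a by-product, the set of points interior to both a geodesic and an interface, previously known to have dimension zero, is shown to be countable.
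\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV18} is the scaling limit of several integrable models of last passage percolation \cite{DV21}, and conjecturally of the whole Kardar-Parisi-Zhang universality class. It assigns a real number $\cL(p;q)$, continuously, to each pair of space-time points in $\RR_\uparrow^4=\{(x,s;y,t)\in\RR^4:s<t\}$. These numbers obey the composition law
\begin{equation}
  \label{eq:comp}
  \cL(x,s;y,t)=\max_{w\in\RR}\{\cL(x,s;w,r)+\cL(w,r;y,t)\},\qquad s<r<t,
\end{equation}
and hence the reverse triangle inequality. A \emph{path} is a continuous real function on a closed interval of times, and its \emph{interior} is its graph without the endpoints. The length of a path $\psi\colon[s,t]\to\RR$ is
\begin{equation*}
  \ell(\psi)=\inf_{s=r_0<\dots<r_k=t}\ \sum_{i=1}^k\cL(\psi(r_{i-1}),r_{i-1};\psi(r_i),r_i).
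\end{equation*}
A path from $p$ to $q$ of length $\cL(p;q)$ is a \emph{geodesic}, written $\gamma_p^q$. Equivalently, for such a path, every sum above equals $\cL(p;q)$.

For $z=(y,t)$, we write $\Gamma_z$ for any path on $(-\infty,t]$ ending at $z$ whose finite segments are all geodesics and which satisfies $\Gamma_z(r)/r\to0$ as $r\to-\infty$. The \emph{geodesic tree} $\cT_\downarrow$ is the union of the interiors of all these paths, over all $z\in\RR^2$. As in \cite{Bha23,Bha24}, an \emph{interface} is a path $\Upsilon\colon[s_*,\infty)\to\RR$ whose interior is disjoint from $\cT_\downarrow$, and we call $s_*$ its starting time. Almost surely, exactly one interface $\Upsilon_{\0}$ starts from $\0=(0,0)$ \cite{Bha23}.

Lengths in the landscape are signed and involve a great deal of cancellation. It is therefore conceivable that a geodesic collects part of its length on the thin set where it touches a given curve, and that the geometry on the two sides of the curve misses this contribution. Bhatia \cite{Bha24} calls a curve \emph{metrically removable} when no such loss occurs (see Definition \ref{def:rem}). The purpose of this paper is to give a short proof of the main theorem of that work.

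\begin{theorem}[\cite{Bha24}]
  \label{thm:rem}
  The interface $\Upsilon_{\0}$ is metrically removable.
\end{theorem}

Gluing the two sides of a curve amounts to optimising over the paths which meet it finitely many times. Theorem \ref{thm:rem} thus asserts that such paths come arbitrarily close to being optimal. We show that the optimal path is already one of them.

\begin{theorem}
  \label{thm:fin}
  Fix $p=(x_0,s_0)$ and $q=(y_0,t_0)$ with $s_0<t_0$. Almost surely, for every interface $\Upsilon$ with starting time $s_*<s_0$, the set $\{r\in[s_0,t_0]:\gamma_p^q(r)=\Upsilon(r)\}$ is finite.
\end{theorem}

A rational approximation extends this to all geodesics at once. Let $\cI_\uparrow$ be the union of the interiors of all interfaces, and let $\cW$ be the union of the interiors of all geodesics.

\begin{theorem}
  \label{thm:all}
  Almost surely, for every geodesic $\gamma\colon[s,t]\to\RR$ and every interface $\Upsilon$ with starting time $s_*<t$, each compact subinterval of $(s\vee s_*,t)$ contains only finitely many times $r$ with $\gamma(r)=\Upsilon(r)$. Moreover, $\cI_\uparrow\cap\cW$ is a.s.\ countably infinite.
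\end{theorem}

Since countable sets have Hausdorff dimension zero in any metric, Theorem \ref{thm:all} strengthens the dimension zero theorem of \cite{Bha24}. That work also shows that a geodesic is not metrically removable. This is a separate application of \cite{DZ21}, and we do not revisit it.

\subsection{The definition of metric removability}
\label{sec:def}
We use the formulation in \cite[Section 1.1]{Bha24}. Let $\xi\colon[s_*,\infty)\to\RR$ be a path, and let $(z;z')\in\RR_\uparrow^4$ have both time coordinates larger than $s_*$. Define $\cL_\xi^{\tL}(z;z')$ as the supremum of $\ell(\psi)$ over paths $\psi$ from $z$ to $z'$ whose interior lies strictly to the left of $\xi$, with $\sup\emptyset=-\infty$. Define $\cL_\xi^{\tR}$ likewise using the right side. The glued landscape is
\begin{equation}
  \label{eq:glue}
  \cL_\xi^{\g}(p;q)=\sup\ \sum_{i=0}^{n}(\cL_\xi^{\tL}\vee\cL_\xi^{\tR})(z_i;z_{i+1}).
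\end{equation}
Here the supremum is over $n\geq0$ and sequences $p=z_0,z_1,\dots,z_{n+1}=q$ with strictly increasing time coordinates such that $z_1,\dots,z_n$ lie on $\xi$.

\begin{definition}
  \label{def:rem}
  A random path $\xi\colon[0,\infty)\to\RR$ is metrically removable if, for each fixed $p=(x_0,s_0)$ and $q=(y_0,t_0)$ with $0<s_0<t_0$, the equality $\cL_\xi^{\g}(p;q)=\cL(p;q)$ holds almost surely.
\end{definition}

\subsection{A discussion of earlier work}
The only earlier proof of Theorem \ref{thm:rem} that we know of is the original one. It starts from the estimates on atypical stars in \cite{Bha22} and bounds by $\delta^{3/2-o(1)}$ the probability that a geodesic and a randomly tilted interface are within distance $\delta$ at a given time. From this, the set of intersection times is shown to have Minkowski dimension zero. The geodesic is then rerouted around these times, and H\"older estimates are used to control the length that is lost. None of these steps is needed here.

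We do retain one idea from \cite{Bha24}, which is to cut a gap out of the initial condition and then use an independent random variable to shift the level of the resulting difference profile. There the variable is an auxiliary drift, while here it is the Brownian increment across the gap. The description of interfaces through difference profiles is due to Rahman and Vir\'ag \cite{RV21}. The monotonicity that we use is a one-sided version of the non-negativity of their differential distance \cite{RV24}. The latter paper also proves a finiteness statement of a related kind, that suitable geodesics are finite concatenations of pieces of two geodesic trees, by a different argument based on the results of \cite{Dau23} on $3$-stars. Finally, our counting argument is the easy half of Banach's indicatrix theorem \cite{Ban25}. What is new is the observation that the difference profile has bounded variation along a geodesic, and its use in counting intersections with interfaces.

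\paragraph{\textbf{Notational comments}} We identify paths with their graphs, and we draw time vertically. A point is called rational if all its coordinates are. We write $u\vee v$ for $\max(u,v)$.

\section{An outline of the argument}
\label{sec:outline}
Take a horizontal line at a time $\tau$ after the interface has started and before the geodesic has. On this line, the Busemann function is a Brownian motion $\cB^\tau$, which is independent of the geodesic. Remove an interval $(a,b)$ from the line, and let $h^{\tL}$ and $h^{\tR}$ be the height functions grown from the left and right pieces of $\cB^\tau$. The proof consists of three observations.
\begin{enumerate}
\item If $(a,b)$ is a small interval around the position of the interface, then $h^{\tL}=h^{\tR}$ on the part of the interface that concerns us. The reason is that the interface avoids $\cT_\downarrow$.
\item Along the geodesic, each of $h^{\tL},h^{\tR}$ is the accumulated length plus a non-decreasing function. The accumulated length is very rough, but it cancels in $h^{\tL}-h^{\tR}$. This difference therefore has bounded variation, and so takes almost every value finitely often.
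\item The Gaussian variable $\cB^\tau(b)-\cB^\tau(a)$ shifts $h^{\tL}-h^{\tR}$ by a constant and is independent of everything else involved. Hence zero is a.s.\ not an exceptional value.
\end{enumerate}
The interval in (1) is random, but it can be chosen with rational endpoints. So (2) and (3) are only needed for fixed $a,b$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic facts about the directed landscape}
The proofs of Theorems \ref{thm:rem} and \ref{thm:fin} use only Propositions \ref{prop:basic} and \ref{prop:bus} from the literature.

\begin{proposition}[{\cite[Definition 10.1, Corollary 10.7, Theorem 12.1, Lemma 13.2]{DOV18}}]
  \label{prop:basic}
  The directed landscape has the following properties.
  \begin{enumerate}
  \item For fixed $\tau$, the restrictions of $\cL$ to $\{s<t\leq\tau\}$ and to $\{\tau\leq s<t\}$ are independent. We call them the landscape below and above time $\tau$.
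  \item Almost surely, a geodesic $\gamma_p^q$ exists for every $(p;q)\in\RR_\uparrow^4$. For fixed $(p;q)$, it is a.s.\ unique.
  \item There is an a.s.\ finite $C$ such that, for all $u=(x,s;y,t)\in\RR_\uparrow^4$,
  \begin{equation*}
    \Big|\cL(u)+\frac{(x-y)^2}{t-s}\Big|\leq C(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|u\|+2)}{t-s}\Big)\log^{2/3}(\|u\|+2).
  \end{equation*}
  \end{enumerate}
\end{proposition}

The next result is used only for Theorem \ref{thm:all}.

\begin{proposition}[{\cite[Theorem 1]{Bha23}, \cite[Lemmas 3.1, 3.3]{DSV22}}]
  \label{prop:approx}
  Almost surely, the following hold.
  \begin{enumerate}
  \item If $\gamma\colon[s,t]\to\RR$ is a geodesic and $s<u<v<t$, then $\gamma|_{[u,v]}$ is the only geodesic between its endpoints.
  \item If $\gamma\colon[u,v]\to\RR$ is the only geodesic between its endpoints, and rational points $p_n,q_n$ converge to these endpoints, then $\gamma_{p_n}^{q_n}$ agrees with $\gamma$ on any given compact subinterval of $(u,v)$ for all large $n$.
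  \end{enumerate}
\end{proposition}

\subsection{The Busemann function on a horizontal line}

\begin{proposition}[{\cite{RV21}, \cite[Section 4]{GZ22}, \cite[Theorems 2.5, 5.1, 5.3]{BSS22}}]
  \label{prop:bus}
  Almost surely, a semi-infinite geodesic $\Gamma_z$ exists for every $z\in\RR^2$, and any two such geodesics $\Gamma_z,\Gamma_{z'}$ agree at all sufficiently negative times. For $\tau,x\in\RR$, put
  \begin{equation*}
    \cB^\tau(x)=\cL(o;x,\tau)-\cL(o;0,\tau),
  \end{equation*}
  where $o$ is any point far enough down the common part of $\Gamma_{(x,\tau)}$ and $\Gamma_{(0,\tau)}$. For fixed $\tau$, the process $\cB^\tau$ is a two-sided Brownian motion with variance $2$ per unit length.
\end{proposition}

The value $\cB^\tau(x)$ does not depend on the choices made, because any two choices coalesce. It is determined by the landscape below time $\tau$, so $\cB^\tau$ is independent of the landscape above time $\tau$.

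For $z\in\RR\times(\tau,\infty)$, set
\begin{equation*}
  F_\tau(x;z)=\cB^\tau(x)+\cL(x,\tau;z),
\end{equation*}
and let $M_\tau(z)$ be the set of maximisers of $x\mapsto F_\tau(x;z)$. The following lemma is standard (see e.g.\ \cite[Theorem 3.23]{RV21}), and we include the proof for completeness.

\begin{lemma}
  \label{lem:var}
  Almost surely, the following hold for all $\tau\in\QQ$.
  \begin{enumerate}
  \item For each non-empty closed $A\subseteq\RR$, the function $z\mapsto\max_{x\in A}F_\tau(x;z)$ is well defined and continuous on $\RR\times(\tau,\infty)$. For each compact $K\subseteq\RR\times(\tau,\infty)$, the set $\bigcup_{z\in K}M_\tau(z)$ is compact.
  \item For each $z\in\RR\times(\tau,\infty)$, the set $M_\tau(z)$ consists exactly of the values $\Gamma_z(\tau)$, over all choices of $\Gamma_z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The function $F_\tau$ is jointly continuous. By Proposition \ref{prop:basic}(3) and the sublinear growth of Brownian motion, $F_\tau(x;z)\to-\infty$ as $|x|\to\infty$, uniformly for $z$ in a compact set $K$. So, for $z\in K$, each maximisation may be restricted to a bounded set of $x$ which does not depend on $z$. This gives (1).

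  For (2), take any $\Gamma_z$ and any $x\in\RR$, and let $x_*=\Gamma_z(\tau)$. Every point $o$ far enough down $\Gamma_z$ also lies on $\Gamma_{(x,\tau)}$ and $\Gamma_{(0,\tau)}$. For such $o$,
  \begin{equation*}
    F_\tau(x;z)=\cL(o;x,\tau)+\cL(x,\tau;z)-\cL(o;0,\tau)\leq\cL(o;z)-\cL(o;0,\tau)=F_\tau(x_*;z),
  \end{equation*}
  where the last equality holds because $\Gamma_z$ passes through $(x_*,\tau)$. Thus $x_*\in M_\tau(z)$. Conversely, if $x\in M_\tau(z)$, then the inequality is an equality for all such $o$. Hence $\Gamma_{(x,\tau)}$ followed by a geodesic from $(x,\tau)$ to $z$ is a choice of $\Gamma_z$.
\end{proof}

\section{Counting the intersections of a geodesic and an interface}
\label{sec:count}
For rationals $\tau$ and $a<b$, and for $z\in\RR\times(\tau,\infty)$, define
\begin{equation*}
  h^{\tL}(z)=\max_{x\leq a}F_\tau(x;z),\qquad h^{\tR}(z)=\max_{x\geq b}F_\tau(x;z),
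\end{equation*}
and let
\begin{equation*}
  \cZ_{\tau,a,b}=\{z\in\RR\times(\tau,\infty):h^{\tL}(z)=h^{\tR}(z)\}.
\end{equation*}
We prove two statements about this countable family of sets.

\begin{proposition}
  \label{prop:cover}
  Almost surely, for every interface $\Upsilon$ with starting time $s_*$ and all $t>s>s_*$, there are rationals $\tau<s$ and $a<b$ such that $\Upsilon|_{[s,t]}\subseteq\cZ_{\tau,a,b}$.
\end{proposition}

\begin{proposition}
  \label{prop:count}
  Fix $p=(x_0,s_0)$ and $q=(y_0,t_0)$ with $s_0<t_0$, and fix rationals $\tau<s_0$ and $a<b$. Almost surely, $\gamma_p^q\cap\cZ_{\tau,a,b}$ is finite.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fin} assuming Propositions \ref{prop:cover} and \ref{prop:count}]
  Almost surely, $\gamma_p^q\cap\cZ_{\tau,a,b}$ is finite for all rationals $\tau<s_0$ and $a<b$ simultaneously. By Proposition \ref{prop:cover} with $[s,t]=[s_0,t_0]$, one of these finite sets contains $\gamma_p^q\cap\Upsilon$.
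\end{proof}

\subsection{The proof of Proposition \ref{prop:cover}}
\begin{proof}
  Choose a rational $\tau\in(s_*,s)$, and let
  \begin{equation*}
    K=\{(y,r):r\in[s,t],\ |y-\Upsilon(r)|\leq1\},\qquad M=\bigcup_{z\in K}M_\tau(z).
  \end{equation*}
  By Lemma \ref{lem:var}, $M$ is compact and $M\times\{\tau\}\subseteq\cT_\downarrow$. The interior of $\Upsilon$ avoids $\cT_\downarrow$, so $\Upsilon(\tau)\notin M$. We may therefore choose rationals $a<\Upsilon(\tau)<b$ with $[a,b]\cap M=\emptyset$.

  Let $z=(y,r)\in K$ with $y<\Upsilon(r)$. A geodesic $\Gamma_z$ is strictly to the left of $\Upsilon$ at time $r$, and it cannot meet $\Upsilon$ during $[\tau,r)$. Hence $\Gamma_z(\tau)<\Upsilon(\tau)$. As $\Gamma_z(\tau)\in M_\tau(z)\subseteq M$, we in fact have $\Gamma_z(\tau)<a$. So $F_\tau(\cdot\,;z)$ has a global maximiser to the left of $a$, which gives $h^{\tL}(z)\geq h^{\tR}(z)$. In the same way, $h^{\tR}(z)\geq h^{\tL}(z)$ for $z=(y,r)\in K$ with $y>\Upsilon(r)$. Letting $y\to\Upsilon(r)$ from each side and using continuity, we obtain $(\Upsilon(r),r)\in\cZ_{\tau,a,b}$ for every $r\in[s,t]$.
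\end{proof}

\subsection{The proof of Proposition \ref{prop:count}}
\begin{proof}
  Let $G=\cB^\tau(b)-\cB^\tau(a)$. Let $\cF$ be the $\sigma$-algebra generated by the landscape above time $\tau$ together with the processes
  \begin{equation*}
    (\cB^\tau(x)-\cB^\tau(a))_{x\leq a}\qquad\textrm{and}\qquad(\cB^\tau(x)-\cB^\tau(b))_{x\geq b}.
  \end{equation*}
  Since $\cB^\tau$ is a Brownian motion independent of the landscape above time $\tau$, the variable $G$ is independent of $\cF$. Its density is bounded by $\rho=(4\pi(b-a))^{-1/2}$.

  For $r\in[s_0,t_0]$, write $z_r=(\gamma_p^q(r),r)$ and $\lambda(r)=\cL(p;z_r)$, with $\lambda(s_0)=0$. Define
  \begin{equation*}
    f^{\tL}(r)=h^{\tL}(z_r)-\cB^\tau(a)-\lambda(r),\qquad f^{\tR}(r)=h^{\tR}(z_r)-\cB^\tau(b)-\lambda(r).
  \end{equation*}
  As $s_0>\tau$, the geodesic $\gamma_p^q$ is $\cF$-measurable. The functions $h^{\tL}-\cB^\tau(a)$ and $h^{\tR}-\cB^\tau(b)$ are $\cF$-measurable as well, and hence so are $f^{\tL}$ and $f^{\tR}$. By construction,
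  \begin{equation}
    \label{eq:level}
    z_r\in\cZ_{\tau,a,b}\quad\textrm{if and only if}\quad f^{\tL}(r)-f^{\tR}(r)=G.
  \end{equation}

  The key point is that $f^{\tL}$ and $f^{\tR}$ are non-decreasing. Indeed, for $s_0\leq u<v\leq t_0$ and any $x$, the reverse triangle inequality and the geodesic property give
  \begin{equation*}
    F_\tau(x;z_v)\geq F_\tau(x;z_u)+\cL(z_u;z_v)=F_\tau(x;z_u)+\lambda(v)-\lambda(u).
  \end{equation*}
  Maximising over $x\leq a$ yields $f^{\tL}(v)\geq f^{\tL}(u)$, and maximising over $x\geq b$ yields $f^{\tR}(v)\geq f^{\tR}(u)$.

  Now divide $[s_0,t_0]$ into $n$ closed intervals of equal length. If one of them, say $[u,v]$, contains a time $r$ with $z_r\in\cZ_{\tau,a,b}$, then \eqref{eq:level} and monotonicity imply
  \begin{equation}
    \label{eq:window}
    f^{\tL}(u)-f^{\tR}(v)\leq G\leq f^{\tL}(v)-f^{\tR}(u).
  \end{equation}
  Let $N_n$ be the number of intervals for which \eqref{eq:window} holds. Any $k$ distinct times lie in $k$ distinct intervals once $n$ is large, and so
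  \begin{equation}
    \label{eq:liminf}
    \#(\gamma_p^q\cap\cZ_{\tau,a,b})\leq\liminf_{n\to\infty}N_n.
  \end{equation}
  The condition \eqref{eq:window} places $G$ in an $\cF$-measurable interval of length $(f^{\tL}+f^{\tR})(v)-(f^{\tL}+f^{\tR})(u)$. These lengths telescope, whence
  \begin{equation*}
    \EE[N_n\mid\cF]\leq\rho\,\big((f^{\tL}+f^{\tR})(t_0)-(f^{\tL}+f^{\tR})(s_0)\big).
  \end{equation*}
  The right side is a.s.\ finite and does not depend on $n$. By the conditional Fatou lemma, $\liminf_nN_n<\infty$ almost surely, and \eqref{eq:liminf} finishes the proof.
\end{proof}

\section{Deducing the remaining theorems}
\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
  Fix $p=(x_0,s_0)$ and $q=(y_0,t_0)$ with $0<s_0<t_0$, and write $\xi=\Upsilon_{\0}$. Since $\cL_\xi^{\tL},\cL_\xi^{\tR}\leq\cL$, the reverse triangle inequality gives $\cL_\xi^{\g}(p;q)\leq\cL(p;q)$.

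  By Theorem \ref{thm:fin}, the interior of $\gamma_p^q$ a.s.\ meets $\xi$ in finitely many points $z_1,\dots,z_n$, which we list in order of time. Put $z_0=p$ and $z_{n+1}=q$. The part of $\gamma_p^q$ from $z_i$ to $z_{i+1}$ has length $\cL(z_i;z_{i+1})$, and its interior lies strictly on one side of $\xi$. Therefore, by \eqref{eq:glue},
  \begin{equation*}
    \cL_\xi^{\g}(p;q)\geq\sum_{i=0}^n(\cL_\xi^{\tL}\vee\cL_\xi^{\tR})(z_i;z_{i+1})\geq\sum_{i=0}^n\cL(z_i;z_{i+1})=\cL(p;q).\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
  We work on the almost sure event where Propositions \ref{prop:approx} and \ref{prop:cover} hold and where Proposition \ref{prop:count} holds for all rational $p,q,\tau,a,b$. Let $\gamma,\Upsilon$ be as in the statement, and let $[s',t']\subseteq(s\vee s_*,t)$. Choose $u\in(s\vee s_*,s')$ and $v\in(t',t)$. Applying Proposition \ref{prop:approx} to $\gamma|_{[u,v]}$, we find rational points $p=(x_0,s_0)$ and $q=(y_0,t_0)$ such that $s_*<s_0<s'$, $t_0>t'$, and $\gamma_p^q=\gamma$ on $[s',t']$. Proposition \ref{prop:cover} then provides rationals $\tau<s_0$ and $a<b$ with
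  \begin{equation*}
    \gamma|_{[s',t']}\cap\Upsilon\subseteq\gamma_p^q\cap\cZ_{\tau,a,b}.
  \end{equation*}
  The set on the right is finite, which proves the first assertion. The same inclusion shows that $\cI_\uparrow\cap\cW$ is covered by countably many finite sets.

  Finally, for each integer $n\geq1$, a geodesic from $(\Upsilon_{\0}(n)-1,n)$ to $(\Upsilon_{\0}(n+1)+1,n+1)$ must meet $\Upsilon_{\0}$ at a time in $(n,n+1)$. So $\cI_\uparrow\cap\cW$ is infinite.
\end{proof}

If the endpoints of a geodesic are off an interface which starts before it, then the times at which the two meet lie in a compact subinterval of the interior. By Theorem \ref{thm:all}, there are finitely many such times. The proof of Theorem \ref{thm:rem} thus also shows that, almost surely, $\cL_\Upsilon^{\g}(p;q)=\cL(p;q)$ simultaneously for all interfaces $\Upsilon$ and all $(p;q)\in\RR_\uparrow^4$ with $p,q$ off $\Upsilon$ and later than its starting time.

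\section{An open question}
\label{sec:open}
The proof of Proposition \ref{prop:count} bounds a conditional mean for a fixed gap $(a,b)$. The gap supplied by Proposition \ref{prop:cover} is random, however, and we have not tried to control its size.

\begin{question}
  For fixed $p,q$ at positive times, how fast does the tail of $\#(\gamma_p^q\cap\Upsilon_{\0})$ decay?
\end{question}

\end{document}
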